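# Orthogonal Colourings of Path Partitions and Fixed Points

Claude

*Autonomous unpublished manuscript*

*Abstract*— Berge conjectured in 1982 that every $k$-optimal path partition of a digraph has an orthogonal partial $k$-colouring. Network flow proves this for acyclic digraphs, but a flow can circulate on directed cycles, and then its dual solution no longer yields the colouring. We let the network depend on its own dual solution and apply Kakutani's fixed point theorem. This proves the conjecture under a balance condition on directed cycles, with no restriction on $k$ or on the lengths of the paths. In particular, it holds whenever every cycle changes between paths of the partition an even number of times. The same argument applies to the conjecture of Aharoni, Hartman and Hoffman on optimal path packs. The two conjectures in full generality are not settled here.

## I. INTRODUCTION

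Suppose that the digraph in Fig. 1 is to be partitioned into directed paths, and that a path with $m$ vertices costs $\min\{m,3\}$. The two rows and the single vertices $x,y$ form a cheapest partition, of cost 8. The three stable sets $\{p_1,q_1\}$, $\{p_3,q_3\}$, $\{p_5,q_5,x,y\}$ account for this cost exactly: each path meets as many of them as it costs. In an acyclic digraph, such sets can be read from the dual of a flow problem. Here the flow problem gives the wrong answer. It routes the rows through $x$ and $y$, covers $p_2,q_2$ by a free circulation, and reports cost 6. Can flow duality still find the stable sets when cycles are present?

```
         x
       ↗   ↘
    p1 → p2 → p3 → p4 → p5
         ↕
    q1 → q2 → q3 → q4 → q5
       ↘   ↗
         y
```

Fig. 1. A digraph whose only cycle is $p_2q_2p_2$.

Berge's strong path partition conjecture [4] asserts that such sets always exist, with any $k$ in place of 3. We prove it for a class of instances described by the way cycles pass between the paths. We read a dual solution as a *schedule*, which gives each vertex an interval of time. A schedule determines an acyclic subgraph containing the arcs that might cause a conflict. Flow duality in that subgraph returns a convex set of new schedules. At a fixed point of this correspondence there are no conflicts, and sampling the schedule at unit intervals gives the stable sets.

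The conjecture would extend the Greene–Kleitman theorem [11] from posets to all digraphs. Write $\lambda$ for the largest order of a path. The case $k=1$ is the Gallai–Milgram theorem [10], and the case $k\ge\lambda$ follows from the argument of Gallai [9] and Roy [16]. For acyclic digraphs, see Linial [15], Cameron [7], Saks [17], and Aharoni, Hartman and Hoffman [2], who also posed a companion conjecture for packs. Berge's conjecture is further known for $k=2$ [5], for $k\ge\lambda-3$ [12], and for partitions in which every path has at least $k$ vertices [1]. There are results for bipartite digraphs [4], for locally in-semicomplete digraphs [18], and under a restriction on the intersections of cycles [19]. Lei, Shi and Yang [14] recently proved Linial's conjectures, which are the numerical consequences of the two conjectures considered here. Their colourings need not be orthogonal to a prescribed partition or pack.

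Two of our ingredients are classical. The use of flow potentials goes back to Frank [8], and the closest earlier treatment of Berge's conjecture by flows is that of Berger and Hartman [6]. The use of a maximal acyclic subgraph comes from the standard proof of the Gallai–Roy theorem. We have not seen the fixed point argument in the published work on these conjectures.

Our contributions are the following. First, we prove Berge's conjecture for every partition that admits a *balanced screen* (Theorem 10). This contains the acyclic case and complements the results for special values of $k$. Second, we derive a parity condition and a counting condition, both of which allow cycles to pass directly between arbitrarily long paths. Third, we prove the corresponding theorem for packs and restrict the structure of any counterexample with two paths.

Section II states the problems and the balance condition. Section III obtains schedules from flows, and Section IV gives the fixed point argument. Section V constructs balanced screens, Section VI treats packs, and Section VII describes what remains open.

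## II. PATH PARTITIONS, PACKS, AND SCREENS

Let $D$ be a finite loopless digraph with vertex set $V$, and let $n=|V|$. Opposite arcs are allowed. Paths and cycles are directed and do not repeat vertices. We write $|P|$ for the number of vertices of a path $P$. A set is *stable* if no arc has both ends in it.

The *$k$-norm* of a partition $\mathcal P$ of $V$ into paths is $\sum_{P\in\mathcal P}\min\{|P|,k\}$. A partition of minimum $k$-norm is *$k$-optimal*.

**Problem 1** *(Berge [4])* Given a $k$-optimal partition $\mathcal P$, find $k$ disjoint, possibly empty, stable sets such that each $P\in\mathcal P$ meets $\min\{|P|,k\}$ of them.

An *optimal $r$-pack*, for $1\le r\le n$, is a family of $r$ disjoint paths that covers as many vertices as possible.

**Problem 2** *(Aharoni, Hartman and Hoffman [2])* Given an optimal $r$-pack $\mathcal Q$, partition $V$ into stable sets such that each set $C$ meets $\min\{|C|,r\}$ paths of $\mathcal Q$.

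Solutions are called *orthogonal* colourings, and the conjectures say that they always exist. Until Section VI we fix an instance of Problem 1.

Let $\mathcal Q$ consist of the paths of $\mathcal P$ with more than $k$ vertices. A vertex is *free* if it lies on no path of $\mathcal Q$. A path of $\mathcal P$ is *long* if it has at least $k+2$ vertices.

An arc of $D$ is a *path arc* if it belongs to a path of $\mathcal P$, a *switch* if its ends lie on different paths, and a *chord* otherwise. Let $D^\circ$ be $D$ with the chords deleted. A *segment* is a nonempty intersection of a long path with a strong component of $D^\circ$. It is a subpath, since a path cannot leave a strong component and return to it.

We look for a set $\Sigma$ of switches with two properties. The arcs in $\Sigma$ are called *soft*, and all other arcs of $D^\circ$ are called *hard*.

**Property 3** *For each segment $Z$, at least one of the following holds.*

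- *(Entry type.) Every switch that enters $Z$ and lies on a cycle of $D^\circ$ is soft.*
- *(Exit type.) Every switch that leaves $Z$ and lies on a cycle of $D^\circ$ is soft.*

A vertex of a cycle is *loose* on that cycle if both of its arcs on the cycle are soft. It is *tight* on the cycle if it is free and both of these arcs are hard.

**Property 4** *Every cycle of $D^\circ$ has at least as many tight vertices as loose vertices.*

A set with Properties 3 and 4 is a *balanced screen*. If $D^\circ$ is acyclic, the empty set is one. In Fig. 1, the single arc $p_2q_2$ is one.

## III. SCHEDULES AND NETWORK FLOW

### A. Optimal Flows and Potentials

Consider a network with nonnegative integer or infinite capacities and a profit $p(xy)$ on each arc $xy$. Let $f$ be an integral circulation of maximum profit, or an integral flow of maximum profit among those of a given value. Its residual network has no cycle of positive profit. Hence there is a potential $\pi$ on the nodes such that

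$$
\begin{aligned}
\pi(y)&\ge \pi(x)+p(xy) &&\text{if $f(xy)$ is below capacity,}\\
\pi(y)&\le \pi(x)+p(xy) &&\text{if $f(xy)>0$.}
\end{aligned}\tag{1}
$$

See [3, Ch. 9]. This is the only duality statement we need.

### B. Schedules for Acyclic Subgraphs

A *schedule with horizon $T$* assigns real numbers $a_v,b_v\in[0,T]$ to each vertex $v$, subject to the following conditions.

1. For every $v$ we have $b_v\le a_v+1$, with equality if $v$ is free.
2. For every path $v_1\cdots v_m$ of $\mathcal Q$ we have $a_{v_1}=0$, $b_{v_m}=T$, and $b_{v_i}=a_{v_{i+1}}$ for $i<m$.

For Problem 1 the horizon is always $T=k$. A schedule *respects* an arc $uv$ if $b_u\le a_v$. Note that $b_v<a_v$ is allowed, so time may run backwards along a path.

**Lemma 5** *Let $H$ be an acyclic spanning subgraph of $D$ containing all path arcs. Some schedule respects every arc of $H$.*

PROOF. Define the *gain* of a family of disjoint paths to be the sum of $|Q|-k$ over its members $Q$. The $k$-norm of $\mathcal P$ is $n$ minus the gain of $\mathcal Q$. Any family of gain $g$, completed by single vertices, gives a partition of $k$-norm at most $n-g$. Therefore $\mathcal Q$ has maximum gain.

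Form a network with nodes $\sigma,\tau$ and two nodes $v^-,v^+$ for each $v\in V$. Its arcs are:

- $v^-v^+$ for each $v$, with capacity 1 and profit 1;
- $\sigma v^-$ and $v^+\tau$ for each $v$, and $u^+v^-$ for each arc $uv$ of $H$, with infinite capacity and profit 0;
- $\tau\sigma$, with infinite capacity and profit $-k$.

Since $H$ is acyclic, every cycle of this network uses $\tau\sigma$. An integral circulation thus corresponds to a family of disjoint paths of $H$, and its profit is the gain of that family. So the circulation of $\mathcal Q$ is optimal. Take $\pi$ as in (1), with $\pi(\sigma)=0$.

The arcs of infinite capacity give

$$\pi(v^-)\ge0,\qquad \pi(v^+)\le\pi(\tau)\le k,\qquad \pi(u^+)\le\pi(v^-)\quad(uv\in H),$$

with equality on each such arc that carries flow. The arcs of capacity 1 give $\pi(v^+)\ge\pi(v^-)+1$ for free $v$, and $\pi(v^+)\le\pi(v^-)+1$ for all other $v$.

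Put $a_v=\pi(v^-)$. Put $b_v=a_v+1$ for free $v$, and $b_v=\pi(v^+)$ otherwise. Conditions 1 and 2 hold. Since $b_v\le\pi(v^+)$ for all $v$, the arcs of $H$ are respected. Finally, $a_v\ge0$ and $b_v\le k$ for all $v$, and conditions 1 and 2 then place all the numbers in $[0,k]$. □

## IV. ORTHOGONAL COLOURINGS FROM A FIXED POINT

Fix a balanced screen $\Sigma$, and assign to each segment one type that it has under Property 3.

We first remove the backward steps from a schedule. For a segment $v_1\cdots v_m$, write $t_0=a_{v_1}$ and $t_i=b_{v_i}$ for $1\le i\le m$. For $0\le i\le m$ define

$$
\bar t_i=
\begin{cases}
\min\{t_i,\dots,t_m\}&\text{for entry type,}\\
\max\{t_0,\dots,t_i\}&\text{for exit type.}
\end{cases}\tag{2}
$$

Set $\bar a_{v_i}=\bar t_{i-1}$ and $\bar b_{v_i}=\bar t_i$. For vertices outside the long paths, set $\bar a_v=a_v$ and $\bar b_v=b_v$. These numbers depend continuously on the schedule.

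Let $I_v$ be the open interval $(\bar a_v,\bar b_v)$, and let $\ell_v=\bar b_v-\bar a_v$. As usual, an open interval $(\alpha,\beta)$ is empty if $\alpha\ge\beta$.

**Lemma 6** *The following hold for every schedule.*

*(a) For each $v$ we have $I_v\subseteq(a_v,b_v)$ and $0\le\ell_v\le1$. If $v$ is free, then $\ell_v=1$.*

*(b) If a hard arc $uv$ lies on a cycle of $D^\circ$ and is respected, then $\bar b_u\le\bar a_v$.*

*(c) If $h\in(0,T)$ differs from all the numbers $a_v,b_v$, then each path of $\mathcal Q$ has a vertex $v$ with $h\in I_v$.*

PROOF. (a) The claim is immediate for free vertices. On a path of $\mathcal Q$ that is not long, the $k+1$ numbers $b_v-a_v$ are at most 1 and sum to $k$, so none is negative.

On a segment, the sequence (2) is nondecreasing. Suppose that $\bar t_{i-1}<\bar t_i$. For entry type this forces $\bar t_{i-1}=t_{i-1}$, and we always have $\bar t_i\le t_i$. For exit type it forces $\bar t_i=t_i$, and we always have $\bar t_{i-1}\ge t_{i-1}$. This proves the inclusion, and hence also $\ell_v\le1$.

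(b) Suppose first that $uv$ is a path arc. If its path is long, then $u$ and $v$ are consecutive in one segment, so $\bar b_u=\bar a_v$. Otherwise the numbers at $u$ and $v$ are unchanged.

Now let $uv$ be a switch. If $u$ lies in a segment, that segment cannot have been assigned exit type, because $uv$ is hard. Hence $\bar b_u\le b_u$. Likewise a segment containing $v$ cannot have been assigned entry type, so $\bar a_v\ge a_v$. Thus $\bar b_u\le b_u\le a_v\le\bar a_v$.

(c) Along the path, time goes from $0$ to $T$, so some step crosses $h$ upwards. This suffices if the path is not long. A long path is the concatenation of its segments, and one of them has $t_0<h<t_m$. For either type, $\bar t_0\le t_0$ and $\bar t_m\ge t_m$. No $\bar t_i$ equals $h$, so $\bar t_{i-1}<h<\bar t_i$ for some $i$. □

The path arcs are hard and form an acyclic subgraph. Extend them to an inclusion-maximal acyclic set $H_0$ of hard arcs. Let $K$ be the set of schedules that respect $H_0$. It is a compact convex polytope, and it is nonempty by Lemma 5. For $s\in K$, define

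$$H(s)=H_0\cup\{uv\in\Sigma:\ \bar a_u<\bar b_v\},\tag{3}$$

where the barred numbers are computed from $s$. A soft arc is thus omitted exactly when its tail starts no earlier than its head finishes.

**Lemma 7** *For every $s\in K$, the subgraph $H(s)$ is acyclic.*

PROOF. Suppose that $H(s)$ contains a cycle $C$. Since $H_0$ is acyclic, $C$ has a soft arc. By Lemma 6(b) and (3), each arc $uv$ of $C$ satisfies

$$\bar b_u-\bar a_v\le0\ \text{ if it is hard},\qquad \bar a_u-\bar b_v<0\ \text{ if it is soft}.$$

Add these inequalities and collect the terms at each vertex $v$. The contribution of $v$ is $\ell_v$ if both of its arcs are hard, $-\ell_v$ if both are soft, and $0$ otherwise. Therefore

$$\sum_{v:\ \text{both arcs hard}}\ell_v\;<\;\sum_{v\ \text{loose}}\ell_v.\tag{4}$$

By Lemma 6(a), the left side is at least the number of tight vertices, and the right side is at most the number of loose vertices. This contradicts Property 4. □

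We use Kakutani's theorem [13] in the following form. Let $K$ be a nonempty compact convex subset of a Euclidean space. Let $\Phi$ assign a nonempty convex subset of $K$ to each point of $K$, and suppose that the graph of $\Phi$ is closed. Then $s\in\Phi(s)$ for some $s\in K$.

**Lemma 8** *Some $s\in K$ respects every arc of $H(s)$.*

PROOF. Let $\Phi(s)$ be the set of schedules that respect $H(s)$. It is a convex subset of $K$, and it is nonempty by Lemmas 5 and 7.

Suppose that $s_j\to s$ and $s'_j\to s'$, with $s'_j\in\Phi(s_j)$. The inequalities in (3) are strict and involve continuous functions. Hence $H(s)\subseteq H(s_j)$ for all large $j$. For these $j$ the schedule $s'_j$ respects $H(s)$, and so does the limit $s'$. The graph of $\Phi$ is therefore closed, and Kakutani's theorem applies. □

The schedule just found may fail to respect many arcs of $D$. Nevertheless, it separates their ends in time.

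**Lemma 9** *For the schedule $s$ of Lemma 8, we have $I_u\cap I_v=\emptyset$ for every arc $uv$ of $D^\circ$.*

PROOF. If $uv\in H(s)$, then $b_u\le a_v$, and Lemma 6(a) applies. If $uv$ is soft and not in $H(s)$, then $\bar b_v\le\bar a_u$ by (3).

Otherwise $uv$ is a hard arc outside $H_0$. By maximality, $H_0$ contains a path from $v$ to $u$. Together with $uv$ this path forms a cycle of $D^\circ$, so Lemma 6(b) applies to each arc of the path. Its internal vertices $w$ have $\ell_w\ge0$. It follows that $\bar b_v\le\bar a_u$ in this case too. □

**Theorem 10** *Every $k$-optimal path partition that admits a balanced screen has an orthogonal partial $k$-colouring.*

PROOF. Take the schedule of Lemma 8. Choose $\theta\in(0,1)$ that is not congruent modulo 1 to any $a_v$ or $b_v$. Call the points of $(\theta+\mathbb Z)\cap(0,T)$ *levels*. Since $T=k$, there are $k$ levels.

For each level $h$, let $C_h$ consist of all free vertices $v$ with $h\in I_v$, together with exactly one vertex $v$ with $h\in I_v$ from each path of $\mathcal Q$. The latter choices are possible by Lemma 6(c). An interval $I_v$ contains at most one level, so the sets $C_h$ are disjoint.

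Each path of $\mathcal Q$ meets all $k$ sets. The interval of a free vertex has length 1 and contains exactly one level. On a path $P\in\mathcal P\setminus\mathcal Q$ these intervals are disjoint, because the path arcs are respected. Hence $P$ meets $|P|$ of the sets.

In particular, no $C_h$ contains two vertices of one path, so it does not contain both ends of a chord. By Lemma 9, it does not contain both ends of any other arc. Thus each $C_h$ is stable. □

## V. CONSTRUCTING BALANCED SCREENS

### A. A Parity Condition

The simplest way to obtain Property 4 is to avoid loose vertices altogether.

**Corollary 11** *Let $F$ be a set of switches that includes every switch with an end on a long path. If every cycle of $D^\circ$ has an even number of arcs in $F$, then Problem 1 has a solution.*

PROOF. A closed walk decomposes into cycles, so it also uses arcs of $F$ an even number of times. Choose a root in each strong component of $D^\circ$. Label each vertex of the component by the parity of the number of arcs of $F$ on a walk from the root to that vertex. This is well defined, because two such walks can be closed by the same return walk. Within a component, an arc changes the label exactly when it belongs to $F$.

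Let $\Sigma$ consist of the arcs of $F$ that go from label 0 to label 1 within a component. No two of them are consecutive on a cycle, so Property 4 holds. The label is constant on each segment. A segment with label 0 has exit type, and a segment with label 1 has entry type. Theorem 10 applies. □

Taking $F$ to be the set of all switches shows that every counterexample to Berge's conjecture has a cycle that changes paths an odd number of times. Taking the smallest permitted $F$ places no restriction on the cycles that avoid the long paths.

### B. A Counting Condition

Odd cycles can be handled when they contain enough free vertices. Colour each path of $\mathcal Q$ red or blue. A *visit* of a cycle $C$ of $D^\circ$ is a maximal run of consecutive vertices of $C$ on one path of $\mathcal Q$. Let $\nu(C)$ be the number of visits, $\varphi(C)$ the number of free vertices on $C$, and $\rho(C)$ the number of arcs of $C$ from a red path to a blue path.

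**Corollary 12** *If the paths of $\mathcal Q$ can be coloured so that*

$$\nu(C)\le\varphi(C)+2\rho(C)\tag{5}$$

*for every cycle $C$ of $D^\circ$, then Problem 1 has a solution.*

PROOF. Let $\Sigma$ consist of the switches that leave a red path or enter a blue path. Property 3 holds.

Fix a cycle, and call its visits and its free vertices *stations*. There are $\nu+\varphi$ arcs between consecutive stations. Each red visit makes its leaving arc soft, and each blue visit makes its entering arc soft. An arc is counted twice in this way exactly when it goes from red to blue. So $\nu-\rho$ of these arcs are soft and $\varphi+\rho$ are hard.

The number of stations between two hard arcs, minus the number between two soft arcs, is therefore

$$(\varphi+\rho)-(\nu-\rho)\ge0.$$

Every visit has a soft arc on at least one side, so a station between two hard arcs is a tight vertex. Every loose vertex is a station between two soft arcs. Property 4 follows, and Theorem 10 applies. □

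For example, (5) holds under any colouring if at least half of the vertices of each cycle are free. A cycle with no free vertices satisfies (5) when its visits alternate between red and blue. Both kinds of cycle may occur in the same instance.

## VI. OPTIMAL PATH PACKS

Now let $\mathcal Q$ be an optimal $r$-pack. Let $\mathcal P$ consist of $\mathcal Q$ and the uncovered vertices, taken as one-vertex paths. Call every path of $\mathcal Q$ *long* and every uncovered vertex *free*. Switches, segments and balanced screens are defined as before.

**Theorem 13** *Every optimal $r$-pack that admits a balanced screen has an orthogonal colouring. In particular, Corollaries 11 and 12 also hold for Problem 2.*

PROOF. If there is no free vertex, the partition of $V$ into single vertices is a solution. Otherwise, treat the horizon as an additional real coordinate of a schedule, with $1\le T\le n$. The schedules still form a compact convex polytope.

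We check that Lemma 5 remains true. Delete $\tau\sigma$ from its network and consider flows of value $r$ from $\sigma$ to $\tau$. The network is now acyclic. An integral flow of this value is a family of $r$ disjoint paths, and its profit is the number of vertices covered. Thus the flow of $\mathcal Q$ is optimal. Define $a_v,b_v$ from its potential as before, and put $T=\pi(\tau)$. A free vertex gives $T\ge1$, and any $Q\in\mathcal Q$ gives $T\le|Q|\le n$. This is the required schedule.

Lemmas 6–9 now hold with the same proofs. They used the value $T=k$ only for paths of $\mathcal Q$ that are not long, and there are no such paths here.

Form the sets $C_h$ as in Theorem 10. They are disjoint and stable, they cover all free vertices, and each meets all $r$ paths. Make every remaining vertex a class by itself. Each of these classes meets one path of $\mathcal Q$, as required. The screens constructed in Corollaries 11 and 12 need no change. □

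For two paths, the theorem confines any counterexample to a specific pattern.

**Corollary 14** *Suppose that an optimal 2-pack $\{Q_1,Q_2\}$ has no orthogonal colouring. Then, for both ordered pairs $(i,j)\in\{(1,2),(2,1)\}$, the following hold.*

*(a) Some cycle of $D^\circ$ has consecutive vertices $u,x,v$ with $u$ on $Q_i$, $x$ free, and $v$ on $Q_j$.*

*(b) Some cycle of $D^\circ$ has an arc from $Q_j$ to $Q_i$.*

PROOF. Let $\Sigma$ consist of the switches that leave $Q_i$ or enter $Q_j$. It has Property 3. No soft arc enters $Q_i$ or leaves $Q_j$. Hence the loose vertices of a cycle are exactly the vertices $x$ described in (a). If (a) fails, Property 4 holds, contrary to Theorem 13.

Suppose that (b) fails. Along any cycle, consider the passages from one of the two paths to the other that have only free vertices in between. There are equally many in the two directions. Each loose vertex is the only internal vertex of a passage from $Q_i$ to $Q_j$. Each passage from $Q_j$ to $Q_i$ contains a free vertex and uses only hard arcs, so it contains a tight vertex. Property 4 holds again, a contradiction. □

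## VII. CONCLUSION, FUTURE WORK, AND OPEN PROBLEMS

We have proved the conjectures of Berge and of Aharoni, Hartman and Hoffman for all instances with a balanced screen. Flow duality is applied only to acyclic subgraphs, and the fixed point selects a subgraph whose omitted arcs are harmless.

The method falls short of the full conjectures, because a balanced screen need not exist. For instance, suppose that a triangle has its vertices on three different long paths. Property 3 makes at least two of its arcs soft, so the triangle has a loose vertex and no tight one. Our proof makes no use of the fact that the potentials in Lemma 5 can be chosen integral. Exploiting this may be a way to treat such cycles, and the two-path pattern of Corollary 14 is a natural first case.

The proof is also not a polynomial-time algorithm. Given a balanced screen, each set $\Phi(s)$ is described by a single flow problem, but we do not know whether a fixed point can be found efficiently.
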